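\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}

\title{What if no two judges think alike?\\ Marginal Treatment Effects without Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We point-identify judge-specific distributional and quantile marginal treatment effects when judges rank defendants differently and may affect outcomes directly. Judge types are unobserved, no case is seen twice, and the outcome may be right-censored. The source of identification is variation in how noisy judges are. It forces the Hessians of all judge-level outcome probabilities to vanish in the direction of a pure threshold change. With $K$-dimensional types, $K+2$ judge-level probabilities generically identify this direction, and $K+1$ do not. Duration outcomes can therefore identify effects that binary outcomes cannot. We also give a consistent estimator that accounts for finite caseloads.
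\end{abstract}

\begin{quote}
\small\textit{Wherever there is judgment, there is noise.}
\begin{flushright}
\emph{Noise} by Daniel Kahneman, Olivier Sibony and Cass Sunstein
\end{flushright}
\end{quote}

\section{Introduction}

Many studies use the random assignment of judges, prosecutors or physicians to learn what would happen if they decided differently. The marginal treatment effect ($MTE$) is the usual tool. For example, Acerenza, Possebom and Sant'Anna (2023) identify its distributional and quantile versions ($DMTE$ and $QMTE$) for censored time-to-recidivism. Their estimates suggest that making strict judges more lenient would delay recidivism.

Such a conclusion presumes that a strict judge, once made more lenient, would act like the lenient judges in the data. This requires that all judges rank defendants identically (monotonicity) and matter only through the punishment decision (exclusion). Both requirements are doubtful. Decision-makers differ in skill (Chan, Gentzkow and Yu, 2022) and make several decisions at once (Mueller-Smith, 2015). Monotonicity is rejected by statistical tests (Frandsen, Lefgren and Leslie, 2023) and by votes on judicial panels (Sigstad, 2026). Without it, the usual local instrumental variable curve no longer has its causal meaning (Sigstad, 2024).

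In this article, we ask whether the effect of moving a judge's \emph{own} threshold can still be recovered. Each judge has an unobserved type made of a threshold, a noise level and finitely many other traits. The other traits may change her ranking of defendants, the outcomes she produces and the composition of her caseload in any smooth way. No functional form is imposed on the joint distribution of outcomes and signals. We exclude only the threshold and the noise level from potential outcomes.

The difficulty is that judges who look similar may differ in any of these dimensions. We must find, in the cloud of judge-level statistics, the direction along which only the threshold moves. Noise reveals it. Adding a small independent error to a judge's signal changes her statistics by a multiple of their \emph{second} derivative in the threshold. If slightly noisier judges exist, this second derivative must be tangent to the cloud. Hence the cloud has no curvature in the threshold direction.

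We obtain three results. First, write each judge-level outcome probability as a function of the punishment rate and $K-1$ other such probabilities, where $K$ is the dimension of the type. The threshold direction is a common zero of the quadratic forms given by the Hessians of these functions. If it is the only one, which is a property of the data, the $DMTE$ and $QMTE$ are point-identified at every judge (Theorem \ref{T1}). Primitive conditions cover the skill model and the random-coefficient model (Proposition \ref{P1}).

Second, we determine how much outcome information is needed (Theorem \ref{T2}). With $N$ judge-level probabilities, identification holds generically if and only if $N\ge K+2$. A binary recidivism indicator gives $N=3$. Even when judges differ only in skill and threshold, it can leave the sign of the effect undetermined. Recording recidivism at $H$ horizons gives $N=2H+1$. This is a new reason to follow Acerenza, Possebom and Sant'Anna (2023) in studying the whole duration.

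Third, a local polynomial estimator is consistent when the number of judges and their caseloads grow (Theorem \ref{T3}).

These results have a price. We need a continuum of judges, with thresholds and noise levels that vary given the other traits, and noise must accumulate in small increments. The noise assumption is testable, and identification fails if it is simply dropped.

\textbf{Related literature:} The $MTE$ framework is due to Heckman and Vytlacil (2005), and its distributional version to Carneiro and Lee (2009). Our handling of censoring follows Frandsen (2015) and Acerenza, Possebom and Sant'Anna (2023). Heckman, Urzua and Vytlacil (2006) show that local instrumental variables fail with random coefficients in selection. Gautier and Hoderlein (2011) and Lee and Salani\'e (2018) restore identification under multidimensional heterogeneity using several \emph{observed} continuous instruments. Here the coordinates that would play that role are latent.

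The closest models are those of Chan, Gentzkow and Yu (2022) and Arnold, Dobbie and Hull (2022), from whom we take the view of decision-makers as thresholding noisy signals. They separate skill from preferences with parametric signal models. Without monotonicity or such models, Sigstad (2024) gives conditions for identifying aggregate effects, while Ura and Zhang (2024) and Koles\'ar, Montiel Olea and Roth (2025) derive bounds. The last paper finds that instrument validity alone can leave the effect of a quota unrestricted. To our knowledge, ours is the first nonparametric point-identification result for judge-specific marginal effects with latent multidimensional types.

Several tools are borrowed. That small noise acts through a second derivative underlies Chesher (1991), and Klein (2010) studies small random departures from monotonicity as a source of bias. Directions without curvature are the asymptotic directions of differential geometry, whose link to parabolic equations goes back to Segre (1907). Our genericity proof counts Taylor coefficients in the style of Thom's transversality theorem; see Murphy and Wilhelm (2019) for a related use. The estimator is a local polynomial manifold fit, as in Aamari and Levrard (2019).

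\textbf{Organization of the paper:} Section \ref{S2} defines the target parameters. Section \ref{S3} contains the model and the identification results, and Section \ref{S4} treats estimation. Section \ref{S5} applies the results to two models of judging, and Section \ref{S6} concludes. Proofs are in the Appendix.

\section{Causal Questions of Interest}\label{S2}

A case has potential times-to-recidivism $Y^*(0)$ and $Y^*(1)$ and a censoring time $C$. Write $U=(Y^*(0),Y^*(1),C)$. A judge has a type $\theta=(a,s,t)$ in an open set $\Theta\subset\R^K$, $K\ge2$. Here $t\in\R$ is her threshold, $s\in\R$ is her noise level, and $a\in\R^{K-2}$ collects her other traits. She observes a scalar signal $W$ and punishes according to
\begin{equation}
D=\mathbf 1\{W\le t\}.
\end{equation}
Different judges may use different signals. Let $\PP_\theta$ be the distribution of $(U,W)$ among the cases of a type-$\theta$ judge, and let $p(\theta)=\PP_\theta[D=1]$ be her punishment rate.

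For $d\in\{0,1\}$, define the responses of the defendants at this judge's margin:
\begin{align*}
DMTR_d(y;\theta)&=\PP_\theta[Y^*(d)\le y\mid W=t],\\
QMTR_d(\tau;\theta)&=\inf\{y: DMTR_d(y;\theta)\ge\tau\}.
\end{align*}
Our targets are $DMTE=DMTR_1-DMTR_0$ and $QMTE=QMTR_1-QMTR_0$.

Suppose that a guideline shifts this judge's threshold and changes her punishment rate by $dp$. The share of her defendants who recidivate by time $y$ then changes by $DMTE(y;\theta)\,dp$. Varying $t$ with $(a,s)$ fixed traces out her own $DMTE$ curve. If all judges share one signal and one outcome distribution, this is the usual curve, evaluated at resistance $v=p(\theta)$.

\section{Econometric framework and identification results}\label{S3}

For each case, we observe the judge's identity and $(Y,C,D)$, where $Y=Y(D)$ and $Y(d)=\min\{Y^*(d),C\}$. We observe neither $W$ nor $\theta$. For identification, we treat each judge's distribution of $(Y,C,D)$ as known. Subscripts $s$ and $t$ denote partial derivatives, and ``smooth'' means infinitely differentiable.

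\subsection{Assumptions}

\begin{assumption}[Partial Exclusion]\label{A1}
The distribution of $(U,W)$ under $\PP_\theta$ does not depend on $t$. The distribution of $U$ depends only on $a$.
\end{assumption}

Random assignment and full exclusion would make the distribution of $U$ free of $a$ as well. We do not need this. Thus $a$ may include harshness in other sentencing decisions, speed in processing cases, or latent features of the court district.

For a Borel set $B$, let $F(B;\theta)=\PP_\theta[U\in B,\,W\le t]$.

\begin{assumption}[Smoothness]\label{A2}
Each $F(B;\cdot)$ is smooth on $\Theta$, and $p_t>0$.
\end{assumption}

We use $F_t(B;\theta)/p_t(\theta)$ as the version of $\PP_\theta[U\in B\mid W=t]$.

\begin{assumption}[Incremental Noise]\label{A3}
There are smooth functions $\alpha>0$ and $\beta$ on $\Theta$ such that $LF(B;\cdot)=0$ for every $B$, where
\begin{equation}
L=\partial_s-\alpha\,\partial_t^2-\beta\,\partial_t .
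\end{equation}
\end{assumption}

This assumption says that a slightly noisier judge sees the same signal plus a small error that is unrelated to $U$ given the signal. For example, it holds with $\alpha=1$ and $\beta=0$ if
\begin{equation}\label{Gauss}
W=W_0+\sqrt{2s}\,\varepsilon,\qquad s>0,
\end{equation}
where $\varepsilon$ is standard normal and independent of $(U,W_0)$, whose distribution is unrestricted. More generally, let the signal evolve in $s$ as a regular diffusion with drift $b$ and variance $2\alpha$, driven by shocks independent of $U$ and of the initial signal. The forward Kolmogorov equation, integrated once, is then Assumption \ref{A3} with $\beta=\alpha_t-b$. The functions $\alpha$ and $\beta$ are unknown, and the signal need not be normal. Nothing is assumed about signal values outside the range of thresholds in use.

A \emph{moment} is a function of the form $m(\theta)=\PP_\theta[(Y,C)\in B,\,D=d]$. The punishment rate is a moment.

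\begin{assumption}[Rank]\label{A4}
Types have a continuous positive density on $\Theta$. There are $K$ moments $x=(x_1,\dots,x_K)$, with $x_1=p$, that map $\Theta$ diffeomorphically onto an open set $\cX$.
\end{assumption}

This is our relevance condition: different types behave differently. It holds locally wherever some finite vector of moments has a Jacobian of rank $K$. It implies that every moment can be written as $m=G_m(x)$ for a smooth function $G_m$. These functions are observable, and so is $K$, which is the dimension of the cloud of judges. Under monotonicity and exclusion, that cloud would be a curve.

\begin{assumption}[Random Censoring]\label{A5}
Under each $\PP_\theta$, $C$ is independent of $Y^*(d)$ given $W$, for $d\in\{0,1\}$.
\end{assumption}

A \emph{structure} is a type space and a family $\{\PP_\theta\}$ satisfying Assumptions \ref{A1}--\ref{A5}. Given a collection of moments that includes $x$, let $G$ stack the functions $G_m$. Two structures are \emph{observationally equivalent} if they have the same $\cX$ and $G$. A parameter is \emph{identified} if all such structures give it the same value at the judge with a given $x$.

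\subsection{Identification}

Define the \emph{threshold direction} $w:\cX\to\R^K$ by
\[
w(x(\theta))=x_t(\theta)/p_t(\theta).
\]
Its first coordinate is one. It is unobserved because $t$ is. Write $\nabla^2G[v,v']$ for the vector with entries $v^\top\nabla^2G_m\,v'$, and define the observable set
\[
\cN(x)=\{v\in\R^K: v_1=1,\ \nabla^2G(x)[v,v]=0\}.
\]
Finally, let $A_{d,y}$ and $R_{d,y}$ be the functions $G_m$ for the moments $\PP_\theta[Y\le y,C>y,D=d]$ and $\PP_\theta[C>y,D=d]$.

\begin{theorem}\label{T1}
Suppose that Assumptions \ref{A1}--\ref{A5} hold.
\begin{enumerate}
\item[(a)] $w(x)\in\cN(x)$ for every $x\in\cX$. If $\cN(x)$ is a singleton for a dense set of $x$, then $w$ is identified on all of $\cX$.
\item[(b)] Whenever $\PP_\theta[C>y\mid W=t]>0$,
\begin{equation}\label{Formula}
DMTR_d(y;\theta)=\frac{\nabla A_{d,y}(x)\cdot w(x)}{\nabla R_{d,y}(x)\cdot w(x)},\qquad x=x(\theta).
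\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof} See Appendix \ref{PT1}.\end{proof}

Equation \eqref{Formula} is a local instrumental variable formula with the derivative taken along $w$. When there is only one coordinate, $x=p$, it reduces to the formula under monotonicity.

For $K=2$, the direction has a closed form. Write $x=(p,q)$ and $w=(1,\lambda)$. Each further moment gives an equation $G_{pp}+2\lambda G_{pq}+\lambda^2G_{qq}=0$. Two such moments, $G$ and $\tilde G$, yield
\[
\lambda=\frac{\tilde G_{pp}G_{qq}-G_{pp}\tilde G_{qq}}{2\,(G_{pq}\tilde G_{qq}-\tilde G_{pq}G_{qq})}
\]
wherever the denominator is nonzero. Additional moments give overidentifying restrictions.

\begin{corollary}\label{C1}
Suppose that Assumptions \ref{A1}--\ref{A5} hold, all moments are observed, and $w$ is identified.
\begin{enumerate}
\item[(a)] $QMTE(\tau;\theta)$ is identified for $0<\tau<\min_d\sup_y DMTR_d(y;\theta)$, where the supremum is over the horizons in Theorem \ref{T1}(b).
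\item[(b)] Each judge's own $DMTE$ curve is identified at those horizons, over the interval of thresholds around $t$ that stays in $\Theta$.
\item[(c)] Raising a judge's noise level, with $a$ and $p$ held fixed, moves $x$ in the direction of the identified vector $(\nabla w)\,w$.
\end{enumerate}
\end{corollary}

Part (c) separates skill from preferences. The direction of $w$ describes a change in strictness, and the bending of its integral curves describes a change in skill.

\subsection{How many outcomes are needed?}\label{S33}

Applied work usually records recidivism at a few horizons that are uncensored for everyone. Suppose that $H_1\ge0$ horizons are recorded for punished defendants and $H_0\ge0$ for the others. The data are then a vector $m$ of $N=1+H_0+H_1$ moments, made of $p$ and the probabilities $\PP_\theta[Y\le y,D=d]$ at these horizons. We take $x$ to be the first $K$ entries of $m$, so $N\ge K$.

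The horizons divide each treatment arm into cells. A direction $v$ with $v_1=1$ is \emph{admissible} at $x$ if, along $v$, every punished cell's probability has a positive derivative and every unpunished cell's probability has a negative one. A structure is \emph{interior} at $\theta_0$ if all cells have positive probability there and $w$ is admissible.

Some structures cannot be identified with any $N$, such as those in which outcomes are unrelated to the signal and judges differ only in other respects. We therefore look at generic ones. Fix a structure that is interior at $\theta_0$. Lemmas \ref{L1} and \ref{L2} give a neighborhood $\Theta_0$ of $\theta_0$ and functions $\psi=(\psi_1,\dots,\psi_M)^\top$ with two properties. For every small $N\times M$ matrix $\Gamma$, the moments $m+\Gamma\psi$ come from a structure on $\Theta_0$. Moreover, varying $\Gamma$ moves the derivatives of $m$ up to order $4K+6$ in every way that Assumption \ref{A3} permits. A property holds \emph{generically} if it holds for Lebesgue-almost every small $\Gamma$.

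We also call $x$ \emph{regular} if
\begin{equation}\label{Reg}
\cN(x)=\{w(x)\}\quad\text{and}\quad \nabla^2G(x)[w(x),v]\ne0\ \text{ for all }v\ne0\text{ with }v_1=0 .
\end{equation}

\begin{theorem}\label{T2}
Let $K\ge2$, and take any structure that is interior at $\theta_0$.
\begin{enumerate}
\item[(a)] If $N\ge K+2$, then generically $w$, and hence the $DMTR$s at the recorded horizons, are identified at every judge in $\Theta_0$. If $N\ge2K$, then generically almost every $x$ is also regular.
\item[(b)] If $N=K+1$ and $K\ge3$, then generically a continuum of values of $w(x(\theta_0))$ is compatible with the data near $x(\theta_0)$. If $N=3$ and $K=2$, then generically at most two values are. For an open set of data, two values are compatible and give $DMTE$s of opposite signs.
\item[(c)] If $N=K$, or if Assumption \ref{A3} is removed from the model, then every admissible direction is compatible with the data near $x(\theta_0)$.
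\end{enumerate}
\end{theorem}
\begin{proof} See Appendix \ref{PT2}.\end{proof}

Different values of $w$ give different $DMTR$s, because $w_2,\dots,w_K$ are themselves $DMTR$s up to sign. So the threshold $K+2$ is sharp. The competing structures in (b) and (c) even satisfy random assignment and full exclusion.

When $K+2\le N<2K$, the set $\cN(x)$ may have many elements. Part (a) then rests on a further restriction: the true directions must fit together into two-dimensional families of judges who share their traits $a$. The proof shows that spurious directions generically do not.

\begin{remark}
A binary outcome observed in only one arm, such as pretrial misconduct or a missed diagnosis, gives $N=2$. By part (c), such data cannot separate skill from threshold in our model. Two horizons in each arm give $N=5$, which generically handles skill, threshold and one further trait.
\end{remark}

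\begin{remark}\label{Rtest}
The model is refutable. It requires $\cN(x)$ to be nonempty. More generally, when $N\ge K+2$, almost every unrestricted Taylor expansion of $m$ of order $4K+6$ is incompatible with every structure. See Step 2 of Appendix \ref{PT2}.
\end{remark}

\section{Estimation}\label{S4}

We observe a judge of interest, labeled $0$, and $J$ other judges with independent, identically distributed types. Each judge has at least $n$ independent cases. Fix a horizon $y$ and a finite vector of moments that includes $x$ and the four moments in \eqref{Formula}. Let $\hat m_j$ and $\hat x_j$ be judge $j$'s sample frequencies. Given a degree $k\ge2$ and a bandwidth $h$, proceed as follows.
\begin{enumerate}
\item Among judges with $|\hat x_j-\hat x_0|\le h$, regress $\hat m_j$ on a polynomial of degree $k$ in $\hat x_j$. Call the fit $\hat G$.
\item Choose $\hat w$ to minimize $|\nabla^2\hat G(\hat x_0)[v,v]|$ over $v\in\{1\}\times[-1,1]^{K-1}$.
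\item Compute $\widehat{DMTE}(y)$ from \eqref{Formula}, using $\hat w$ and $\nabla\hat G(\hat x_0)$.
\end{enumerate}

\begin{theorem}\label{T3}
Suppose that Assumptions \ref{A1}--\ref{A5} hold, $x_0=x(\theta_0)$ is regular for judge $0$'s type $\theta_0$, and $\PP_{\theta_0}[C>y\mid W=t_0]>0$. Let $\delta=\sqrt{\log J/n}$. If $h\to0$, $\delta/h^2\to0$ and $Jh^K\to\infty$, then
\[
\widehat{DMTE}(y)-DMTE(y;\theta_0)=O_p\big(h^{k-1}+\delta/h^{2}\big).
\]
\end{theorem}
\begin{proof} See Appendix \ref{PT3}.\end{proof}

Taking $h=\max\{\delta^{1/(k+1)},(\log J/J)^{1/K}\}$ gives consistency whenever $J\to\infty$ and $n/\log J\to\infty$. If $J$ grows like any positive power of $n$, then for any $\eta>0$ a large enough $k$ gives the rate $n^{-1/2+\eta}$. This is close to the precision with which the judge's own punishment rate is measured.

\section{Two models of judging}\label{S5}

Theorem \ref{T2} is a generic statement. We now give explicit conditions in two familiar models, using all moments. In the \emph{skill model}, $K=2$ and the signal is \eqref{Gauss}. In the \emph{random-coefficient model}, judges also weigh latent case attributes $Z=(Z_1,Z_{-1})\in\R^{K-1}$ differently:
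\[
W=Z_1+a^\top Z_{-1}+\sqrt{2s}\,\varepsilon .
\]
Here $Z$ has a density and finite moments of all orders, the distribution of $(U,Z)$ is the same for all judges, and $\varepsilon$ is an independent standard normal. Let $\Phi$ be the normal distribution function and $\ell(Z)=(t-Z_1-a^\top Z_{-1})/\sqrt{2s}$.

\begin{proposition}\label{P1}
Suppose that Assumptions \ref{A4} and \ref{A5} hold.
\begin{enumerate}
\item[(a)] In the skill model, suppose that there are three events $e_i=\{(Y(d_i),C)\in B_i\}$ such that $1$, $\PP[e_1|W_0]$, $\PP[e_2|W_0]$ and $\PP[e_3|W_0]$ are linearly independent random variables. Then $w$ is identified.
\item[(b)] In the random-coefficient model, suppose that, for a dense set of $\theta$, no nonzero polynomial $P$ of degree at most three satisfies $\EE[P(Z)\Phi'(\ell(Z))\mid Y(d),C]=0$ for both $d=0$ and $d=1$. Then $w$ is identified.
\end{enumerate}
\end{proposition}

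The condition in (a) is mild for durations. For instance, it holds if $C$ is independent of $(Y^*(1),W_0)$ with $\PP[C>0]>0$, and $Y^*(1)$ is exponential given $W_0$, with a hazard whose distribution has at least four support points. The reason is that $1,z,z^2,z^3$ are linearly independent on any four points, and $z$ can be taken to be the survival probability at a short horizon. The condition in (b) is a finite-dimensional completeness condition.

With normal noise, local variation in judges determines much more.

\begin{corollary}\label{C2}
Restrict attention to structures of the form \eqref{Gauss} in which the distribution of $(U,W_0)$ depends only on $a$, and $C$ is independent of $(Y^*(0),Y^*(1),W_0)$. Suppose that $w$ is identified and $\PP_\theta[C>y]>0$. Then each judge's $DMTE$ curve at horizon $y$ is identified at all punishment rates in $(0,1)$, and so is $\PP_\theta[Y^*(1)\le y]-\PP_\theta[Y^*(0)\le y]$.
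\end{corollary}

Thus the population distributional effect is identified with neither monotonicity nor judges who punish everyone or no one. This corollary uses analytic continuation, and the rate in Theorem \ref{T3} does not apply to it.

\section{Conclusion}\label{S6}

Differences in judges' skill are usually viewed as a threat to marginal treatment effect analysis. We have shown that they can identify the effect of changing a judge's threshold, even when judges differ in other unobserved ways that violate monotonicity and exclusion. Generically, this requires two more judge-level probabilities than there are dimensions of heterogeneity. Duration outcomes can supply as many as are needed.

Several questions remain open. Assumption \ref{A3} does not cover noise that arrives in large jumps, or a logistic error whose scale varies across judges. Our estimator needs the regularity condition \eqref{Reg}, so it does not cover every identified case with $N<2K$. We have not developed confidence intervals or a method for choosing $K$. Finally, the estimator uses second derivatives, so it is best suited to settings with many decision-makers and large caseloads.

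\appendix
\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{T1} and Corollary \ref{C1}}\label{PT1}

Let $m$ be the moment defined by $(B,d)$, and let $e=\{(Y(d),C)\in B\}$, which is an event determined by $U$. If $d=1$, then $m=F(e;\cdot)$. If $d=0$, then $m=\PP_\theta[e]-F(e;\cdot)$, and $\PP_\theta[e]$ depends only on $a$. In both cases,
\begin{equation}\label{Mom}
Lm=0,\qquad m_t/p_t=(2d-1)\,\PP_\theta[e\mid W=t].
\end{equation}
For any smooth function $g$ and smooth map $x$, the chain rule gives
\begin{equation}\label{Chain}
L(g\circ x)=\nabla g\cdot Lx-\alpha\,\nabla^2g[x_t,x_t].
\end{equation}
Take $g=G_m$. Since $Lm=0$, $Lx=0$ and $\alpha>0$, we get $\nabla^2G_m[w,w]=0$. So $w\in\cN$. The same holds for the threshold direction of any equivalent structure. The two directions are continuous and agree wherever $\cN$ is a singleton. This proves (a).

By \eqref{Mom}, $\nabla G_m\cdot w=(2d-1)\PP_\theta[e\mid W=t]$. On $\{C>y\}$, we have $Y(d)\le y$ if and only if $Y^*(d)\le y$. So the ratio in \eqref{Formula} equals
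\[
\PP_\theta[Y^*(d)\le y,\,C>y\mid W=t]\,\big/\,\PP_\theta[C>y\mid W=t].
\]
By Assumption \ref{A5}, the numerator factors for almost every $t$, and by continuity for every $t$. This proves (b).

Corollary \ref{C1}(a) follows by inverting the $DMTR$s. For part (b), the path $t\mapsto x(a,s,t)$, parametrized by $p$, is the unique integral curve of the smooth field $w$ through $x(\theta)$. For part (c), $x_t=p_tw$ implies $x_{tt}=p_{tt}w+p_t^2(\nabla w)w$. Then $Lx=0$ and $Lp=0$ give
\[
x_s-(p_s/p_t)\,x_t=\alpha p_t^2\,(\nabla w)w .
\]
The left side is the derivative of $x$ in $s$ at fixed $(a,p)$. \qed

\medskip
We record one more identity. For directions $v,v'$ in type space, twice differentiating $m=G\circ x$ gives
\begin{equation}\label{Second}
\nabla^2m[v,v']=\nabla^2G[\nabla x\,v,\nabla x\,v']+\nabla m\,z,\qquad z=(\nabla x)^{-1}\nabla^2x[v,v'].
\end{equation}
The vector $z$ is the same for all moments. The identity holds in any coordinates on $\Theta$.

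\subsection{Auxiliary lemmas}

Set $r=4K+6$. Write $j^ru(\theta)$ for the Taylor polynomial of degree $r$ of $u$ at $\theta$. Let $\cJ(\theta)$ be the vector space of polynomials $u$ of degree at most $r$ such that all derivatives of $Lu$ of order at most $r-2$ vanish at $\theta$. Every moment satisfies $j^rm(\theta)\in\cJ(\theta)$.

Because $\alpha\neq0$, the equation $\partial^\gamma Lu(\theta)=0$ expresses $\partial^\gamma\partial_t^2u(\theta)$ in terms of derivatives of lower total order. This recursion has three consequences.
\begin{itemize}
\item The derivatives involving at most one differentiation in $t$ are free coordinates on $\cJ(\theta)$. Hence $\cJ(\theta)$ has constant dimension $M$ and varies smoothly with $\theta$.
\item The only restriction on derivatives of order at most two is $Lu(\theta)=0$.
\item Each element of $\cJ(\theta)$ extends to a formal power series solution of $Lu=0$.
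\end{itemize}

\begin{lemma}\label{L1}
There are smooth solutions $\psi_1,\dots,\psi_M$ of $L\psi_i=0$ near $\theta_0$ whose Taylor polynomials form a basis of $\cJ(\theta)$ for every $\theta$ near $\theta_0$.
\end{lemma}
\begin{proof}
Extend an element of $\cJ(\theta_0)$ to a formal solution. By Borel's lemma, this is the Taylor series of a smooth function $u$. Then $f=Lu$ vanishes to infinite order at $\theta_0$. Let $\chi$ be a smooth cutoff equal to one near zero, and put $f_\epsilon=\chi((\theta-\theta_0)/\epsilon)f$. All derivatives of $f_\epsilon$ tend to zero uniformly as $\epsilon\to0$.

Modify $\alpha$ and $\beta$ away from $\theta_0$ so that they are globally defined, constant outside a compact set, and $\alpha>0$. For each $a$, solve the uniformly parabolic equation $Lv_\epsilon=f_\epsilon$ with zero data at $s=s_0-1$. The standard energy estimates (Evans, 2010, Section 7.1), applied to the equation and its derivatives in $(a,s,t)$, bound each Sobolev norm of $v_\epsilon$ near $\theta_0$ by a higher Sobolev norm of $f_\epsilon$. So $v_\epsilon$ is smooth and $j^rv_\epsilon(\theta_0)\to0$.

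Now $u-v_\epsilon$ solves the equation near $\theta_0$. Hence the Taylor polynomials of local solutions form a dense linear subspace of the finite-dimensional space $\cJ(\theta_0)$, and so fill it. Choose a basis. It stays linearly independent at nearby $\theta$.
\end{proof}

\begin{lemma}\label{L2}
In the setting of Section \ref{S33}, let $m$ be any smooth $\R^N$-valued map near $\theta_0$ whose first $K$ entries have an invertible Jacobian. Suppose that, at $\theta_0$, the implied cell probabilities are positive, with positive $t$-derivatives in the punished arm and negative ones in the other. Then, on a box around $\theta_0$, $m$ is generated by a model satisfying Assumptions \ref{A1}, \ref{A2}, \ref{A4} and \ref{A5}, in which the distribution of $U$ does not depend on $\theta$. If $Lm=0$, Assumption \ref{A3} holds too. One box works for all $C^1$-small perturbations of $m$.
\end{lemma}
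\begin{proof}
Let $f_i$, $i\le n_1$, and $g_j$, $j\le n_0$, be the punished and unpunished cell probabilities. They are affine in $m$, with $\sum_i f_i=p=1-\sum_j g_j$. At $\theta_0$, define the positive probability vectors $\bar f_i=\partial_tf_i/p_t$ and $\bar g_j=-\partial_tg_j/p_t$. Let $\Delta$ denote the change from $\theta_0$, and set
\[
F_{ij}=\frac{f_i(\theta_0)}{n_0}+\bar g_j\,\Delta f_i-\bar f_i\,\Delta g_j-\bar f_i\bar g_j\,\Delta p,
\qquad
\pi_{ij}=\frac{f_i(\theta_0)}{n_0}+\frac{g_j(\theta_0)}{n_1}.
\]
Summing gives $\sum_jF_{ij}=f_i$, $\sum_i(\pi_{ij}-F_{ij})=g_j$ and $\sum_{i,j}\pi_{ij}=1$. At $\theta_0$, we have $0<F_{ij}<\pi_{ij}$ and $\partial_tF_{ij}=\bar f_i\bar g_jp_t>0$. These strict inequalities persist on a small box and under small perturbations, and so does the property that $x$ is a diffeomorphism onto its image.

Let $C$ be a constant above all recorded horizons. With probability $\pi_{ij}$, let $Y^*(1)$ and $Y^*(0)$ equal fixed points of cells $i$ and $j$. For each $(a,s)$, extend $F_{ij}(a,s,\cdot)/\pi_{ij}$ to a distribution function on $\R$, and use it as the conditional distribution of $W$. This model generates $m$. Each $F_{ij}$ is an affine function of $m$ with constant coefficients, so $Lm=0$ implies $LF_{ij}=0$.
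\end{proof}

\begin{lemma}\label{L3}
Let $V$ be a finite-dimensional vector space and $\Xi$ a smooth manifold of dimension less than $c$. Let $\Lambda_\xi:V\to\R^c$ be surjective linear maps that depend smoothly on $\xi\in\Xi$. Then $\bigcup_\xi\ker\Lambda_\xi$ has Lebesgue measure zero in $V$.
\end{lemma}
\begin{proof}
The set $\{(\xi,u):\Lambda_\xi u=0\}$ is a manifold of dimension $\dim\Xi+\dim V-c<\dim V$. Its projection on $V$ is therefore null.
\end{proof}

Let $\cP_i$ be the space of polynomials of degree at most $i$ in two variables $(\sigma,\rho)$. Call a smooth map $\varphi$ from a neighborhood of $0\in\R^2$ to $\Theta$, with $\varphi(0)=\theta$, \emph{free} if $u\mapsto j^r(u\circ\varphi)(0)$ maps $\cJ(\theta)$ onto $\cP_r$. In words, Assumption \ref{A3} places no restriction on a moment along the surface $\varphi$. Freeness depends only on $j^r\varphi(0)$ and is an open condition on it.

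\begin{lemma}\label{L4}
An immersion $\varphi$ is free in each of the following cases:
\begin{enumerate}
\item[(i)] $\partial_t$ is not tangent to the surface at $\theta$;
\item[(ii)] $\partial_t$ is tangent to the surface everywhere near $\theta$, and $\partial_s$ is not tangent at $\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (i), the projection of the surface on $(a,s)$ is an immersion. So the surface lies locally in a graph $t=T(a,s)$, and any smooth function on it extends to a function $g(a,s)$. In the variable $\tilde t=t-T(a,s)$, the operator $L$ keeps its form, with $\beta+T_s$ in place of $\beta$. Derivatives that do not involve $\tilde t$ are then free coordinates on $\cJ(\theta)$. Hence some element of $\cJ(\theta)$ agrees with $g$ to order $r$ on $\{\tilde t=0\}$.

In case (ii), the surface is locally $\{(a(\lambda),s(\lambda),t)\}$ with $a'(0)\ne0$. So it lies in a graph $s=S(a)$, and any smooth function on it extends to a function $g(a,t)$. In the variable $\tilde s=s-S(a)$, the operator $L$ keeps its form. Write $u=\sum_i u_i(a,t)\tilde s^{\,i}$ as a formal series, with $u_0$ the Taylor series of $g$. The equation $Lu=0$ determines $u_{i+1}$ from $u_0,\dots,u_i$. Truncating this formal solution at degree $r$ gives the required element of $\cJ(\theta)$.
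\end{proof}

\subsection{Proof of Theorem \ref{T2}}\label{PT2}

\paragraph{Part (a).} Let $N\ge K+2$.

\emph{Step 1: exceptional sets.} Let $\cB^1_\theta$ be the set of $u\in\cJ(\theta)^N$ for which there are a free $\varphi$ and a smooth function $\tilde\alpha(\sigma,\rho)$, with $\tilde\alpha(0)\ne0$, such that
\begin{equation}\label{Bad}
j^{r-2}\big[(u\circ\varphi)_\sigma-\tilde\alpha\,(u\circ\varphi)_{\rho\rho}\big](0)=0 .
\end{equation}
Let $\cB^2_\theta$ be the set of $u\in\cJ(\theta)^N$ such that $\nabla^2u[v,v]=\nabla u\,z$ at $\theta$, for some $v=\partial_s+\kappa\partial_t$ and some $z\in\operatorname{span}(\partial_s,\partial_t)$.

\emph{Step 2: both sets are null.} The map $\nu\mapsto j^{r-2}[\nu_\sigma-\tilde\alpha\nu_{\rho\rho}](0)$ sends $\cP_r$ onto $\cP_{r-2}$, by the recursion stated before Lemma \ref{L1}. Since $\varphi$ is free, \eqref{Bad} consists of $Nr(r-1)/2$ independent linear conditions on $u$. They depend smoothly on the Taylor coefficients of $\varphi$ and $\tilde\alpha$, which range over an open set of dimension at most $(K+1)(r+1)(r+2)/2$. For $r=4K+6$,
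\[
(K+2)\,r(r-1)-(K+1)(r+1)(r+2)=r^2-(4K+5)r-2K-2=2K+4>0 .
\]
So $\cB^1_\theta$ is null by Lemma \ref{L3}.

For $\cB^2_\theta$, the functional $u\mapsto\nabla^2u[v,v]-\nabla u\,z$ is nonzero on $\cJ(\theta)$, because it involves $u_{ss}$ and so is not a multiple of $L$. There are $N\ge4$ conditions and three parameters. Lemma \ref{L3} applies again.

If $\cJ(\theta)$ is replaced by all polynomials of degree at most $r$, every immersion is free. The count for $\cB^1_\theta$, together with \eqref{Comp} below, then proves Remark \ref{Rtest}.

\emph{Step 3: identification off the exceptional sets.} Suppose that $j^rm(\theta)\notin\cB^1_\theta\cup\cB^2_\theta$ for a dense set of $\theta$. Take an equivalent structure, marked by primes. Then $\Psi=x^{-1}\circ x'$ is a diffeomorphism from $\Theta'$ to $\Theta$, and $m'=m\circ\Psi$. We must show that $\Psi_{t'}$ is parallel to $\partial_t$ everywhere. Suppose not. Then this fails on a nonempty open set $O\subset\Theta'$.

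Shrink $O$ and use $p$ in place of $t'$ as the last coordinate. Because $p$ solves the same equation as $m'$, the chain rule turns that equation into
\begin{equation}\label{Comp}
m'_{s'}=\tilde\alpha\,m'_{pp},\qquad \tilde\alpha=\alpha'\,(p'_{t'})^2>0 .
\end{equation}
The vector $\Psi_p$ is parallel to the original $\Psi_{t'}$. Let $\Pi=\operatorname{span}(\Psi_{s'},\Psi_p)$. After shrinking $O$ again, one of the following holds throughout $O$:
\begin{enumerate}
\item[(i)] $\partial_t\notin\Pi$;
\item[(ii)] $\partial_t\in\Pi$ and $\partial_s\notin\Pi$;
\item[(iii)] $\Pi=\operatorname{span}(\partial_s,\partial_t)$.
\end{enumerate}
Choose $(a',s',p)\in O$ whose image $\theta$ lies in the dense set. Put $\varphi(\sigma,\rho)=\Psi(a',s'+\sigma,p+\rho)$. By \eqref{Comp},
\[
(m\circ\varphi)_\sigma=\tilde\alpha\,(m\circ\varphi)_{\rho\rho}.
\]

In cases (i) and (ii), $\varphi$ is free by Lemma \ref{L4}, so $j^rm(\theta)\in\cB^1_\theta$. In case (iii), $a$ is constant along $\varphi$, and $\varphi_\rho$ is a nonzero multiple of some $\partial_s+\kappa\partial_t$. The last display reads
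\[
\nabla^2m[\varphi_\rho,\varphi_\rho]=\nabla m\,(\varphi_\sigma/\tilde\alpha-\varphi_{\rho\rho}),
\]
so $j^rm(\theta)\in\cB^2_\theta$. Each case contradicts the choice of $\theta$. Hence $w'=w$. By \eqref{Mom}, the $DMTR$s at the recorded horizons are entries of $\nabla G\,w$ up to sign, so they are identified too.

\emph{Step 4: genericity.} Take $\psi$ from Lemma \ref{L1}. By Lemma \ref{L2}, there is a box $\Theta_0$ on which $m+\Gamma\psi$ comes from a structure for all small $\Gamma$. For each $\theta\in\Theta_0$, the map $\Gamma\mapsto j^r(m+\Gamma\psi)(\theta)$ is an affine bijection onto $\cJ(\theta)^N$. By Step 2, the exceptional matrices $\Gamma$ form a null set.

The set of exceptional pairs $(\theta,\Gamma)$ is measurable, since it is a finite union of projections of locally closed subsets of Euclidean spaces. By Fubini's theorem, for almost every $\Gamma$, almost every $\theta$ is not exceptional. Step 3 applies.

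\emph{Step 5: regularity.} Let $N\ge2K$. If $x(\theta)$ is not regular, then by \eqref{Second} there are a unit vector $v\ne\pm\partial_t$ and a vector $z\in\R^K$ such that
\[
\nabla^2m[v,v]=\nabla m\,z\qquad\text{or}\qquad\nabla^2m[\partial_t,v]=\nabla m\,z .
\]
Neither functional is a multiple of $L$, since neither has a second-order part proportional to $\partial_t^2$. Each therefore imposes $N$ independent conditions, with $2K-1<N$ parameters. Lemma \ref{L3} and the argument of Step 4 finish the proof of (a).

\paragraph{Part (b).} Now $m=(x,G(x))$ with $G$ scalar. Write $x_0=x(\theta_0)$.

\emph{Claim.} Let $v$ be admissible at $x_0$, and suppose that, at $x_0$,
\begin{equation}\label{Claim}
\nabla^2G[v,v]=0,\qquad\nabla^2G[v,\cdot]\ne0,\qquad\nabla^3G[v,v,v]\ne0 .
\end{equation}
Then some structure generates the same $G$ near $x_0$ and has threshold direction $v$ at $x_0$.

To prove the claim, choose $e$ with $\nabla^2G(x_0)[v,e]\ne0$, and complete $v,e$ to a basis with $e_1,\dots,e_{K-2}$. By the implicit function theorem, the equation $\nabla^2G(x)[v+\lambda e,v+\lambda e]=0$ has a smooth solution $\lambda(x)$ near $x_0$ with $\lambda(x_0)=0$. Define new type coordinates by
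\[
\tilde x(a,s,t)=x_0+tv+\xi(a,s,t)\,e+\textstyle\sum_ia_ie_i,
\qquad \xi_t=\lambda(\tilde x),\quad\xi(a,s,0)=s .
\]
This is a local diffeomorphism at the origin, and $\nabla^2G[\tilde x_t,\tilde x_t]=0$ identically. Differentiating this identity in $t$ at the origin gives
\[
\nabla^3G[v,v,v]+2\,\xi_{tt}\nabla^2G[v,e]=0,
\]
so $\xi_{tt}\ne0$. Since $\tilde x_s=\xi_se$ and $\tilde x_{tt}=\xi_{tt}e$, we have $\tilde x_s=\alpha\tilde x_{tt}$ with $\alpha=\xi_s/\xi_{tt}\ne0$. Replacing $s$ by $-s$ if necessary makes $\alpha$ positive. By \eqref{Chain}, $G\circ\tilde x$ solves the same equation. Lemma \ref{L2} now proves the claim.

Next, the true direction generically satisfies \eqref{Claim}. Differentiate $\nabla^2G[x_t,x_t]=0$ in $t$ and use $Lx=0$ to get
\[
\nabla^3G[x_t,x_t,x_t]=-\tfrac2\alpha\,\nabla^2G[x_t,x_s]=-\tfrac2\alpha\,\big(\partial_s\partial_tm_N-\nabla G\cdot x_{st}\big).
\]
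The derivative $\partial_s\partial_tm_N(\theta_0)$ is a free coordinate that does not enter $\nabla G\cdot x_{st}$. So both sides are nonzero for almost every $\Gamma$, which gives both inequalities in \eqref{Claim}.

The linear form $\nabla^2G[w,\cdot]$ is nonzero and vanishes at $w$, so it is nonzero on $\{v:v_1=0\}$. Hence $\cN(x_0)$ is a manifold of dimension $K-2$ near $w$. Its points near $w$ are admissible and satisfy \eqref{Claim}. For $K\ge3$, the claim gives a continuum of compatible directions. For $K=2$, $\cN(x_0)$ is the zero set of a nonzero polynomial of degree at most two, so it has at most two points.

For opposite signs, take one horizon $y$ in each arm. Let $x=(p,q)$ with $q=\PP_\theta[Y\le y,D=1]$, and let $G=\PP_\theta[Y\le y,D=0]$. Near $x_0=(1/2,1/4)$, set
\[
G(p,q)=\tfrac14-\tfrac12\big(p-\tfrac12\big)+\big(q-\tfrac p2\big)^2-\tfrac1{16}\big(p-\tfrac12\big)^2+\big(p-\tfrac12\big)^3 .
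\]
All four cells have probability $1/4$ at $x_0$, and $\cN(x_0)=\{(1,3/4),(1,1/4)\}$. Both directions are admissible and satisfy \eqref{Claim}, with third derivative $6$. Both give $DMTR_0=1/2$. They give $DMTE=1/4$ and $DMTE=-1/4$, respectively. The strict inequalities used here persist under $C^3$-small changes of $G$, and so do the two simple roots.

\paragraph{Part (c).} Complete an admissible $v$ to a basis $v,e,e_1,\dots,e_{K-2}$, and set
\[
\tilde x(a,s,t)=x_0+tv+(t^2+2s)\,e+\textstyle\sum_ia_ie_i .
\]
Then $\tilde x_s=\tilde x_{tt}$, and $\tilde x_t=v$ at the origin. Apply Lemma \ref{L2} to the moments $G\circ\tilde x$. When $N=K$, these moments are $\tilde x$ itself, so Assumption \ref{A3} holds. For larger $N$, all the other assumptions hold. \qed

\subsection{Proof of Theorem \ref{T3}}\label{PT3}

By Hoeffding's inequality and a union bound, $\max_j|\hat m_j-m(\theta_j)|\le c\delta$ with probability tending to one, for a constant $c$. Work on this event. Let $I$ be the set of judges in the regression and $z_j=(\hat x_j-\hat x_0)/h$. Let $T$ be the Taylor polynomial of $G$ of degree $k$ at $x_0$. Since $\delta=o(h)$, judges in $I$ eventually satisfy $|x(\theta_j)-x_0|\le2h$. Hence $|I|=O_p(Jh^K)$ and, uniformly over $j\in I$,
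\[
\hat m_j=T(\hat x_j)+O(h^{k+1}+\delta).
\]

Choose finitely many disjoint small balls inside $\{|z|<1\}$ such that $\sum_iP(\zeta_i)^2\ge c_1\|P\|^2$ for every polynomial $P$ of degree at most $k$ and every choice of one point $\zeta_i$ per ball. Here $\|P\|$ is the norm of the coefficients. The density of $x$ is bounded below near $x_0$, $Jh^K\to\infty$ and $\delta/h\to0$. So, with probability tending to one, each ball contains at least $c_2Jh^K$ of the points $z_j$. Therefore
\[
\sum_{j\in I}P(z_j)^2\ge c_1c_2Jh^K\|P\|^2 .
\]
Least squares is a projection, so $\sum_{I}|(\hat G-T)(\hat x_j)|^2\le\sum_I|\hat m_j-T(\hat x_j)|^2$. It follows that the coefficients of $\hat G-T$, as a polynomial in $z$, are $O_p(h^{k+1}+\delta)$. Thus $\nabla\hat G(\hat x_0)$ and $\nabla^2\hat G(\hat x_0)$ are within $O_p(\epsilon)$ of $\nabla G(x_0)$ and $\nabla^2G(x_0)$, where $\epsilon=h^{k-1}+\delta/h^2$.

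By \eqref{Mom}, $w_0=w(x_0)$ lies in the compact search set. On this set,
\[
|\nabla^2G(x_0)[v,v]|\ge c_3|v-w_0|
\]
for some $c_3>0$. Near $w_0$, this follows from $\nabla^2G[v,v]=2\nabla^2G[w_0,v-w_0]+O(|v-w_0|^2)$ and the second condition in \eqref{Reg}. Elsewhere, it follows from the first condition and compactness. Since $\hat w$ is a minimizer,
\[
c_3|\hat w-w_0|\le|\nabla^2\hat G(\hat x_0)[\hat w,\hat w]|+O_p(\epsilon)\le|\nabla^2\hat G(\hat x_0)[w_0,w_0]|+O_p(\epsilon)=O_p(\epsilon).
\]
The denominators in \eqref{Formula} are nonzero, so the result follows. \qed

\subsection{Proof of Proposition \ref{P1} and Corollary \ref{C2}}

Assumptions \ref{A1}--\ref{A3} hold in both models, with $L=\partial_s-\partial_t^2$.

\emph{Proposition \ref{P1}(a).} Let $m$ stack $p$ and the moments for $e_1,e_2,e_3$. For fixed $s$, the entries of $m_t$ are, up to sign, normal convolutions of four linearly independent finite measures. Convolution with a normal density is injective. So these entries are linearly independent real-analytic functions of $t$, and their Wronskian
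\[
\det(m_t,m_{tt},m_{ttt},m_{tttt})
\]
has only isolated zeros. If $\cN(x(\theta))$ contains a direction other than $w$, then \eqref{Second} gives
\[
m_{ss}+2\kappa m_{st}+\kappa^2m_{tt}\in\operatorname{span}(m_s,m_t)
\]
for some $\kappa$. Because $m_s=m_{tt}$, this puts $m_{tttt}$ in the span of $m_t,m_{tt},m_{ttt}$, so the Wronskian vanishes. Hence $\cN$ is a singleton on a dense set, and Theorem \ref{T1} applies.

\emph{Proposition \ref{P1}(b).} Use the $K$ coefficients of the affine function $\ell$ as coordinates on $\Theta$. Directions are then affine functions of $Z$, and $\partial_t$ corresponds to a constant. Up to a sign and an additive constant, each moment is $\EE[\mathbf 1_e\Phi(\ell(Z))]$. Suppose that $v$ corresponds to an element of $\cN(x(\theta))$. By \eqref{Second} and $\Phi''(\ell)=-\ell\,\Phi'(\ell)$, there is an affine function $z$ such that
\[
\EE\big[\mathbf 1_e\,\Phi'(\ell(Z))\,\{\ell(Z)v(Z)^2+z(Z)\}\big]=0
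\]
for every event $e$ determined by $(Y(0),C)$ or by $(Y(1),C)$. For $\theta$ in the dense set, the polynomial $\ell v^2+z$ must then be zero. Since $\ell$ has degree one and $z$ has degree at most one, $v$ is constant. So $\cN(x(\theta))$ is a singleton, and Theorem \ref{T1} applies.

\emph{Corollary \ref{C2}.} Fix $(a,s)$. Under \eqref{Gauss}, every moment is real-analytic in $t\in\R$, and $p$ maps $\R$ onto $(0,1)$ with positive derivative. So every moment is a real-analytic function of $p\in(0,1)$. The integral curve of $w$ identifies this function on an interval, and hence on all of $(0,1)$. Differentiating as in \eqref{Formula} gives the whole $DMTE$ curve. As $p\to1$, the ratio $A_{1,y}/R_{1,y}$ along the curve tends to $\PP_\theta[Y^*(1)\le y]$. As $p\to0$, the ratio $A_{0,y}/R_{0,y}$ tends to $\PP_\theta[Y^*(0)\le y]$. \qed

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

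Aamari, E. and C. Levrard (2019). Nonasymptotic rates for manifold, tangent space and curvature estimation. \emph{Annals of Statistics} 47.

Acerenza, S., V. Possebom and P. H. C. Sant'Anna (2023). Was Javert right to be suspicious? Marginal treatment effects with duration outcomes. arXiv:2311.13969.

Arnold, D., W. Dobbie and P. Hull (2022). Measuring racial discrimination in bail decisions. \emph{American Economic Review} 112.

Carneiro, P. and S. Lee (2009). Estimating distributions of potential outcomes using local instrumental variables with an application to changes in college enrollment and wage inequality. \emph{Journal of Econometrics} 149.

Chan, D. C., M. Gentzkow and C. Yu (2022). Selection with variation in diagnostic skill: Evidence from radiologists. \emph{Quarterly Journal of Economics} 137.

Chesher, A. (1991). The effect of measurement error. \emph{Biometrika} 78.

Evans, L. C. (2010). \emph{Partial Differential Equations}, 2nd ed. American Mathematical Society.

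Frandsen, B. (2015). Treatment effects with censoring and endogeneity. \emph{Journal of the American Statistical Association} 110.

Frandsen, B., L. Lefgren and E. Leslie (2023). Judging judge fixed effects. \emph{American Economic Review} 113.

Gautier, E. and S. Hoderlein (2011). A triangular treatment effect model with random coefficients in the selection equation. arXiv:1109.0362.

Heckman, J. J., S. Urzua and E. Vytlacil (2006). Understanding instrumental variables in models with essential heterogeneity. \emph{Review of Economics and Statistics} 88.

Heckman, J. J. and E. Vytlacil (2005). Structural equations, treatment effects, and econometric policy evaluation. \emph{Econometrica} 73.

Klein, T. J. (2010). Heterogeneous treatment effects: Instrumental variables without monotonicity? \emph{Journal of Econometrics} 155.

Koles\'ar, M., J. L. Montiel Olea and J. Roth (2025). Evaluating counterfactual policies using instruments. arXiv:2512.24096.

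Lee, S. and B. Salani\'e (2018). Identifying effects of multivalued treatments. \emph{Econometrica} 86.

Mueller-Smith, M. (2015). The criminal and labor market impacts of incarceration. Working paper.

Murphy, T. and F. Wilhelm (2019). Random manifolds have no totally geodesic submanifolds. \emph{Michigan Mathematical Journal} 68.

Segre, C. (1907). Su una classe di superficie degl'iperspazii legate colle equazioni lineari alle derivate parziali di 2$^\circ$ ordine. \emph{Atti della R. Accademia delle Scienze di Torino} 42.

Sigstad, H. (2024). Marginal treatment effects and monotonicity. arXiv:2404.03235.

Sigstad, H. (2026). Monotonicity among judges: Evidence from judicial panels and consequences for judge IV designs. \emph{American Economic Review}.

Ura, T. and L. Zhang (2024). Policy relevant treatment effects with multidimensional unobserved heterogeneity. arXiv:2403.13738.

\endgroup
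\end{document}
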